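# Dephasing-corrected cooperativity and optimal spin-resolved extinction of tin-vacancy centers in a microcavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tin-vacancy (SnV) center in diamond was recently coupled to an open microcavity with a reported coherent cooperativity of $C=4.0$ and a spin contrast of 0.91, with 0.96 identified as the limit set by that cooperativity. These figures rest on a model that treats dephased photons as lost, although the detector still counts them. Here, we show that the complete resonant spectrum has exactly the fitted form, but with different parameters. Inverting this correspondence with the published lifetime gives $C=6.7(10)$ for the same device. We prove that the underlying relation between extinction and coherent coupling holds for general stationary frequency noise, with an explicit error bound. We then derive a bound on time-bin spin–photon entanglement that applies to broadband interfaces of any cooperativity, together with a working point that nearly attains it. At the demonstrated Zeeman splitting, the predicted fidelity rises from 0.959 to 0.982, against a bound of 0.983. For fast dephasing, a 30 MHz filter lifts this bound and gives 0.999. All results are analytical and use published data.

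## I. Introduction

Quantum networks need interfaces that transfer information between spins and photons without loss of coherence [1]. Group-IV color centers in cavities are leading candidates, and silicon-vacancy devices have exceeded a cooperativity of 100 [2]. For the SnV center, which tolerates higher temperatures, photonic crystal cavities have reached coherent cooperativities of 8.3(12) [3] and, most recently, 15(2) [4].

Open microcavities add spatial and spectral tunability. After a first demonstration with $C=0.69(7)$ [5], Köster *et al.* [6] reported $C=4.0$ with 96% extinction. From their fit they calculated a spin contrast of 0.91 at a Zeeman splitting of 308 MHz.

However, that fit includes only the coherent part of the transmitted light. Dephasing is known to add an incoherent part [5,7], which Greuter *et al.* [8] obtained in closed form for white noise. For an emitter in a waveguide, Ramos and García-Ripoll [9] showed how power measurements determine the coherent response under correlated noise. Numerical studies have examined how dephasing affects entanglement protocols [10], and have found that Purcell broadening can lower the fidelity when the spin transitions lie close together [11].

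Here, we add three results. First, the incoherent light is invisible in the residuals of a resonant fit, yet always biases the fitted cooperativity downward, by an amount that we compute exactly. Second, we extend the relation of Ref. [9] to cavities of finite linewidth, with a rigorous error bound. Third, we bound the entanglement fidelity over all broadband interfaces and show that the device of Ref. [6], operated differently, comes within 6% of the smallest error allowed in the standard protocol.

## II. Cavity–Emitter Model

An emitter with population decay rate $\gamma_0$ couples at rate $g$ to a cavity mode of linewidth $\kappa$. The probe detunings are $\Delta_c=\omega_l-\omega_c$ and $\Delta_a=\omega_l-\omega_a$. The emitter frequency carries white noise of strength $\gamma_d$ and an independent stationary process $\xi(t)$ with $\langle\xi^2\rangle=\xi_{\rm rms}^2$.

The probe in Ref. [6] is at $10^{-4}$ of saturation, so we work to first order in its amplitude. The cavity and emitter amplitudes then obey the Itô equations

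$$
\begin{aligned}
da&=\left[-(\kappa/2-i\Delta_c)a+gs+\kappa/2\right]dt,\\
ds&=-\left[(\gamma/2-i\Delta_a+i\xi)s+ga\right]dt-i\sqrt{\gamma_d}\,s\,dW,
\end{aligned}\tag{1}
$$

where $\gamma=\gamma_0+\gamma_d$ and $W$ is a Wiener process. For $\xi=0$, this is the weak-drive limit of the usual master equation with pure dephasing. We write

$$
\Gamma=\frac{4g^2}{\kappa},\quad \Gamma_1=\Gamma+\gamma_0,\quad \Gamma_2=\Gamma+\gamma,\quad C=\frac{\Gamma}{\gamma},\quad C_0=\frac{\Gamma}{\gamma_0}.
$$

Numerical rates are quoted divided by $2\pi$.

Relative to the resonant empty cavity, a photon counter records

$$
T=\langle|a|^2\rangle=|\bar a|^2+n,
$$

where $\bar a=\langle a\rangle$ is the coherent amplitude and $n$ the incoherent transmission. The incoherent light lies within a few hundred MHz of the transition. A detection path that passes the multi-GHz laser scan therefore passes it as well.

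Our numbers use three premises, all taken from Ref. [6]:

1. The resonant spectrum is described by the published coherent-only fit, whose parameters we mark with primes: $\{g',\kappa',\gamma'\}=\{0.84(2),\,13.5(3),\,0.052(16)\}$ GHz.
2. The lifetime without the probed mode is $\tau_0=6.1(4)$ ns, so $\gamma_0=26.1$ MHz.
3. The excess linewidth comes from frequency noise.

## III. Cooperativity from the Extinction Line Shape

For white noise ($\xi=0$), the transmission is [8] (Appendix A)

$$
T=\frac{\kappa^2}{4}\,\frac{\Delta_a^2+\gamma^2/4+\Lambda}{\left|(\kappa/2-i\Delta_c)(\gamma/2-i\Delta_a)+g^2\right|^2},\tag{2}
$$

$$
\Lambda=\frac{4g^4\gamma_dS}{4g^2(\kappa+\gamma_0)S+\kappa\gamma_0(S^2+4\delta^2)},
$$

with $S=\kappa+\gamma$ and $\delta=\omega_a-\omega_c$. The fit function of Ref. [6] is Eq. (2) with $\Lambda=0$ and a free prefactor.

At $\delta=0$, the denominator depends on the rates only through $S$ and $P=4g^2+\kappa\gamma$. Equation (2) therefore equals the coherent-only function *at every laser frequency* when

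$$
\gamma'^2=\gamma^2+4\Lambda,\qquad \kappa'+\gamma'=S,\qquad 4g'^2+\kappa'\gamma'=P.\tag{3}
$$

A good fit thus says nothing about whether $\Lambda$ is negligible. For $\gamma_d>0$ and $\Gamma_2\le\kappa/2$, such primed parameters always exist, and the fitted cooperativity $C'=4g'^2/\kappa'\gamma'$ is too small:

$$
\frac{1+C}{1+C'}=\frac{\kappa'\gamma'}{\kappa\gamma}>1.\tag{4}
$$

Since the two curves coincide, a published fit can be converted without its raw data. For $\kappa\gg\Gamma_2$ the conversion is explicit. With dip width $\Gamma_2=\gamma'(1+C')$ and depth $E=1-(1+C')^{-2}$,

$$
\Gamma=\frac{E\Gamma_2}{2}-\gamma_0+\sqrt{\frac{E^2\Gamma_2^2}{4}+\gamma_0^2},\qquad C=\frac{\Gamma}{\Gamma_2-\Gamma}.\tag{5}
$$

The published parameters give $C=6.73$ from Eq. (5) and $C=6.72$ from the exact Eq. (3). With uncertainties (Appendix D),

$$
\{g,\kappa,\gamma\}=\{0.88,\ 13.5,\ 0.034(6)\}\ \text{GHz},\qquad \boxed{C=6.7(10)}.\tag{6}
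$$

The dephasing rate is 7.7 MHz rather than 26 MHz. Of the light remaining in the dip, 58% is incoherent, and the extinction of the coherent field is 98.3%. The ideal cooperativity becomes $C_0=8.7$, consistent with the value 8.3(11) expected from the finesse [6]. For the second emitter of Ref. [6], Eq. (5) with the same lifetime raises $C$ from 1.4 to 2.8.

The lifetime is the important premise, because Ref. [6] averages it over other emitters. A lifetime of 4.5 ns would give $C=5.4$. The value 4.0 is recovered only for $\tau_0=3.1$ ns and no dephasing at all. Equation (6) can be tested directly: it predicts an excitation linewidth of 34 MHz, rather than 52 MHz, when the cavity is far detuned.

## IV. Extinction under General Spectral Diffusion

Charge noise need not be white, and a single linewidth then no longer characterizes the emitter. We define the cooperativity through the coherent amplitude at $\Delta_c=\Delta_a=0$,

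$$
\operatorname{Re}\bar a=\frac{1}{1+C_{\rm eff}}.
$$

For white noise, $C_{\rm eff}=C$. For any stationary $\xi$ of finite variance, with $\kappa>\gamma_0$ and resonant transmission $T<1$, Appendix B proves

$$
C_{\rm eff}=\frac{(1-T)(1+\tilde C)}{1+(1+\tilde C)T},\qquad \tilde C=\frac{C_0}{1+u},\tag{7}
$$

$$
0\le u\le\frac{2\gamma_d}{\kappa}+\frac{C_0\,\xi_{\rm rms}^2}{\kappa(\kappa-\gamma_0)(1-\sqrt T)^2}.\tag{8}
$$

No assumption is made on the distribution or correlation time of $\xi$. Extinction and Purcell enhancement therefore fix the coherent coupling whenever the noise is small compared with the *cavity* linewidth.

As a conservative check, take $T=0.04$ and the uncorrected $C_0=8.0$ of Ref. [6]. Allow any noise with $\gamma_d\le52$ MHz and $\xi_{\rm rms}\le500$ MHz, about ten times the fitted linewidth. Then $u\le0.025$ and $C_{\rm eff}\ge6.2$. If the full line shape is used, Eq. (5) holds for any stationary noise in the limit $\kappa\to\infty$ (Appendix B).

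Equation (7) also bears on nanophotonic devices. Reference [3] reports an extinction of 0.988(4), $\kappa=19$ GHz, and a lifetime-derived $C_0=20.6(11)$. For $\gamma_d\le73$ MHz, its entire excess linewidth, and $\xi_{\rm rms}\le500$ MHz, these values give $C_{\rm eff}=16.8(14)$. This is twice the linewidth-derived value of 8.3, for which white noise would allow an extinction of only about 0.93. Either the noise is not white and the coherent coupling is much stronger than the linewidth suggests, or the fitted extinction overstates the measured one. We have not examined the raw counts and leave this open.

## V. Spin Contrast and Entanglement at Finite Zeeman Splitting

A magnetic field separates the two spin-conserving transitions by $\Delta_s=308$ MHz. Reference [6] probes the $\downarrow$ transition on resonance and detunes the cavity to maximize $T_\uparrow-T_\downarrow$. Evaluating Eq. (2) with the corrected parameters at $\Delta_c=-2.48$ GHz gives a contrast of 0.925. Rejecting the incoherent light with a narrow filter raises it to 0.944.

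A larger gain is available in entanglement fidelity. In the time-bin protocol [2,12], a photon in an early–late superposition scatters from a spin superposition, and the spin is flipped between the bins. Detection heralds a Bell state if one spin state is bright (B) and the other dark (D). For long single-photon pulses, an ideal spin, and independent noise in the two bins,

$$
1-F=\frac{T_D+n_B/2}{T_B+T_D}\tag{9}
$$

(Appendix C). The working point above gives $F=0.959$. Even at infinite splitting, resonant probing of the bare transmission gives only 0.962.

We now optimize over all *broadband interfaces*. By this we mean linear optics whose response is flat over $\Gamma_2$ and $\Delta_s$ and which couples equally to both transitions. The class includes waveguides and bad cavities of any cooperativity, loss and detuning, read out in transmission or reflection, with any coherent reference field added. Let $\Gamma_1$ be the total population decay rate and $\Gamma_2=\Gamma_1+\gamma_d$. For white noise, every such interface obeys

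$$
1-F\ge\frac{1}{X+3},\qquad X=\frac{24\,\Gamma_1\Delta_s^2}{\gamma_d\,(9\Gamma_2^2+8\Delta_s^2)}\le\frac{\sqrt2\,\Delta_s}{\gamma_d}.\tag{10}
$$

Conversely, place the laser between the transitions, **one third of the splitting from the bright one**, and choose the reference field to cancel the coherent output of the dark state. Then

$$
1-F\le\frac{1}{X+1}.\tag{11}
$$

For $\gamma_d\ll\Delta_s$, the optimal error is thus $\gamma_d/(\sqrt2\Delta_s)$ to leading order, reached at $\Gamma_2=\sqrt{8/9}\,\Delta_s$. Raising the cooperativity beyond this point brings no benefit. If any maximally entangled state is accepted in place of the standard Bell state, the bound becomes $1-F\ge1/(3+2\Delta_s/\gamma_d)$.

The device of Ref. [6] has $\Gamma_2=261$ MHz, close to the optimum of 290 MHz, and $X=55$. The new working point gives an error of **1.78%**. For the same dephasing and splitting, no broadband interface can go below **1.68%**, or below 1.20% with an arbitrary target state.

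A narrow filter is not broadband and escapes Eq. (10). A Lorentzian filter of full width $w$, centered on the laser, preserves the coherent amplitudes. For white noise, it multiplies the incoherent output of spin state $j$ by

$$
f_j=\frac{w(w+\Gamma_2)}{(w+\Gamma_2)^2+4\Delta_j^2},\tag{12}
$$

where $\Delta_j$ is the laser detuning from that transition. For $w=30$ MHz the error falls to $9.5\times10^{-4}$, about forty times below that of the original working point (Table I).

**Table I.** Calculated performance at $\Delta_s=308$ MHz. Transmissions exclude the insertion loss of added optics.

| Configuration | $T_B$ | $T_D$ | $T_B/T_D$ | $F$ |
|---|---|---|---|---|
| Working point and model of Ref. [6] | 0.945 | 0.0395 | 24 | 0.960 |
| Same scheme, corrected parameters | 0.965 | 0.0394 | 25 | 0.959 |
| Same scheme, $w\to0$ | 0.961 | 0.0168 | 57 | 0.983 |
| One-third point with reference | 0.764 | 0.0066 | 116 | 0.982 |
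| One-third point, reference, $w=30$ MHz | 0.751 | 0.00023 | 3300 | 0.999 |

Neither ingredient is new in itself. Overcoupled cavities already cancel the reflection of one spin state by interference [3,13], and spectral filtering is standard in resonance fluorescence. The bound and the working point that attains it are, to our knowledge, new. The gain costs a factor of about 2.6 in success probability and requires a stable interferometer (Appendix D).

## VI. Conclusion and Outlook

Accounting for incoherent transmission raises the coherent cooperativity inferred from the experiment of Köster *et al.* from 4.0 to 6.7(10). This is the highest value we know of for an SnV center in an open cavity. It is a re-evaluation based on the published lifetime, and it remains below the nanophotonic record of 15(2) [4].

For time-bin entanglement, Eq. (10) shows that this gap does not limit the fidelity. At the same dephasing and splitting, a broadband interface of arbitrarily high cooperativity could lower the error of the standard protocol by at most 6%. Further gains require a larger splitting, weaker dephasing, or spectral filtering. The fidelities given here are predictions of the optical error alone and await an experimental test. Equations (5) and (7) can be applied immediately to other cavity experiments that infer cooperativity from photon counts.

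## Appendix A: Incoherent transmission and parameter conversion

Set $\xi=0$ and $\mathcal D=(\kappa/2-i\Delta_c)(\gamma/2-i\Delta_a)+g^2$. The stationary means of Eq. (1) are

$$
\bar a=\frac{\kappa}{2}\,\frac{\gamma/2-i\Delta_a}{\mathcal D},\qquad \bar s=-\frac{\kappa}{2}\,\frac{g}{\mathcal D}.
$$

Let $v=\langle|s|^2\rangle-|\bar s|^2$ and $Y=\langle sa^*\rangle-\bar s\bar a^*$. Itô's rule gives

$$
\begin{aligned}
\dot n&=-\kappa n+2g\operatorname{Re}Y,\\
\dot v&=-\gamma_0v-2g\operatorname{Re}Y+\gamma_d|\bar s|^2,\\
\dot Y&=-(S/2+i\delta)Y+g(v-n).
\end{aligned}
$$

In the steady state, $\kappa n=K(v-n)$ with $K=4g^2S/(S^2+4\delta^2)$, and $\kappa n+\gamma_0v=\gamma_d|\bar s|^2$. Hence

$$
n=\frac{\gamma_dK|\bar s|^2}{\kappa\gamma_0+K(\kappa+\gamma_0)}=\frac{\kappa^2\Lambda}{4|\mathcal D|^2},
$$

which proves Eq. (2).

At $\delta=0$ we have $\mathcal D=P/4-\Delta_a^2-iS\Delta_a/2$, which gives Eq. (3), and

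$$
4\Lambda=\frac{\gamma_d\kappa\Gamma^2}{\Gamma(\kappa+\gamma_0)+\gamma_0S}.\tag{A1}
$$

For $\gamma_d>0$ this lies strictly between $0$ and $\gamma_d\Gamma$, so $\gamma<\gamma'<\Gamma_2$. If $\Gamma_2\le\kappa/2$, then $0<\kappa'<\kappa$ and $\kappa'\gamma'<\kappa\Gamma_2=P$, so $g'^2>0$. Moreover, $1+C=P/\kappa\gamma$ and $1+C'=P/\kappa'\gamma'$. Since $x(S-x)$ increases for $x<S/2$, Eq. (4) follows.

For $\kappa\to\infty$ at fixed $\Gamma$, Eq. (3) gives $\Gamma_2=\gamma'(1+C')$, and $4\Lambda\to\gamma_d\Gamma^2/\Gamma_1$. Inserting these in $E=1-\gamma'^2/\Gamma_2^2$ yields

$$
E\Gamma_2=\Gamma\,(2-\Gamma/\Gamma_1).\tag{A2}
$$

The only positive root of this quadratic in $\Gamma$ is Eq. (5).

The exact inversion is also unique for the data considered. At fixed $S$ and $P$, with $\kappa=S-\gamma$, Eq. (3) reads

$$
\gamma'^2=\gamma^2+\gamma_dh,\qquad h=\frac{(P-\kappa\gamma)^2}{P(\kappa+\gamma_0)-\kappa^2\gamma_d}.
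$$

As a function of $\gamma$, the denominator of $h$ has derivative $-P-\kappa(\kappa-2\gamma_d)<0$. The numerator has logarithmic derivative at least $-2/\Gamma$. The derivative of $\gamma^2+\gamma_dh$ is therefore at least $2\gamma+h(1-2\gamma_d/\Gamma)$. This is positive on $\gamma_0\le\gamma\le\gamma'$, where $\Gamma>208$ MHz and $\gamma_d<26$ MHz.

## Appendix B: Extinction relation for general noise

Set $\Delta_c=\Delta_a=0$, absorbing any offset of the emitter in $\xi$. Define

$$
b=a-1,\qquad p=\operatorname{Re}\bar a,\qquad N=\langle|s|^2\rangle,\qquad R=\langle|b|^2\rangle=1-2p+T.
$$

Since $p\le\sqrt T$, we have $R\ge(1-\sqrt T)^2>0$.

**Energy balance.** The noise drops out of $V=|a|^2+|s|^2$. In every realization,

$$
\dot V=-\kappa|a|^2-\gamma_0|s|^2+\kappa\operatorname{Re}a\le-\gamma_0V+\frac{\kappa^2}{4(\kappa-\gamma_0)}.
$$

The stationary solution thus obeys $|s|^2\le\kappa^2/[4\gamma_0(\kappa-\gamma_0)]$. From $\dot b=-\kappa b/2+gs$ we get $|b|\le(2g/\kappa)\sup|s|$, so

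$$
|b|^2\le b_{\max}^2=\frac{C_0\kappa}{4(\kappa-\gamma_0)}.\tag{B1}
$$

Averaging the equation for $\dot V$ gives

$$
\gamma_0N=\kappa(p-T).\tag{B2}
$$

**Proof of Eq. (7).** Stationarity implies $\operatorname{Re}\langle\dot bb^*\rangle=0$. Taking the mean square of $gs=\dot b+\kappa b/2$ therefore gives

$$
g^2N=(1+u)\frac{\kappa^2R}{4},\qquad u\equiv\frac{4\langle|\dot b|^2\rangle}{\kappa^2R}\ge0.\tag{B3}
$$

Equations (B2) and (B3) combine to $\tilde C(p-T)=1-2p+T$. Thus $p=[1+(1+\tilde C)T]/(2+\tilde C)$, which is Eq. (7).

**Proof of Eq. (8).** Stationarity of $\langle sb^*\rangle$ requires

$$
0=-\tfrac12(\kappa+\gamma)\langle sb^*\rangle-i\langle\xi sb^*\rangle-g\langle ab^*\rangle+gN.
$$

Multiply by $g$ and take the real part, using

$$
g\operatorname{Re}\langle sb^*\rangle=\frac{\kappa R}{2},\qquad g\operatorname{Im}(sb^*)=\operatorname{Im}(\dot bb^*),\qquad \operatorname{Re}\langle ab^*\rangle=T-p=-\frac{\gamma_0N}{\kappa}.
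$$

With Eq. (B3), the result is

$$
\frac{\kappa R}{4}\left[u(\kappa+\gamma_0)-\gamma_d\right]=-\langle\xi\operatorname{Im}(\dot bb^*)\rangle.
$$

By the Cauchy–Schwarz inequality, the right side is at most $\xi_{\rm rms}b_{\max}\kappa\sqrt{uR}/2$. Hence

$$
u\kappa\le\gamma_d+2\xi_{\rm rms}b_{\max}\sqrt{u/R}\le\gamma_d+\frac{u\kappa}{2}+\frac{2\xi_{\rm rms}^2b_{\max}^2}{\kappa R}.
$$

Inserting Eq. (B1) and the lower bound on $R$ gives Eq. (8).

**Full line shape.** The limit $\kappa\to\infty$ reproduces the waveguide setting of Ref. [9]. Writing $\zeta$ for the total frequency noise,

$$
\dot b=-(\Gamma_1/2-i\Delta_a+i\zeta)b-\Gamma/2.
$$

Stationarity gives $\Gamma_1R=-\Gamma\operatorname{Re}\langle b\rangle$. With $\phi(\tau)=\langle\exp(-i\int_0^\tau\zeta\,dt)\rangle$, integrating the equation for $b$ then yields

$$
1-T(\Delta_a)=\frac{\Gamma}{4}\left(2-\frac{\Gamma}{\Gamma_1}\right)\int_{-\infty}^{\infty}e^{i\Delta_a\tau-\Gamma_1|\tau|/2}\,\phi(\tau)\,d\tau.
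$$

Since $\phi(0)=1$, the dip has area $(\pi/2)\Gamma(2-\Gamma/\Gamma_1)$ for any noise. For a Lorentzian dip of depth $E$ and width $\Gamma_2$, this is Eq. (A2). Fourier inversion further forces $\phi(\tau)=e^{-(\Gamma_2-\Gamma_1)|\tau|/2}$. Both $\bar a$ and $n$ then take their white-noise values at every $\Delta_a$.

## Appendix C: Fidelity bounds and spectral filtering

**Heralded state.** Let $o_j$ be the detected amplitude for spin state $j$, with mean $\bar o_j$, variance $n_j$, and $T_j=|\bar o_j|^2+n_j$. A long pulse leaves with its envelope multiplied by $o_j(t)$. After the early bin $e$, the spin flip, and the late bin $l$, the unnormalized state is

$$
|\psi\rangle=o_B^{e}|e,D\rangle+o_D^{e}|e,B\rangle+o_D^{l}|l,D\rangle+o_B^{l}|l,B\rangle.
$$

We average over the noise and trace over the arrival time within a bin. The resulting state has trace $2(T_B+T_D)$. Its overlap with the Bell state $(|e,D\rangle+|l,B\rangle)/\sqrt2$ is $\langle|o_B^e+o_B^l|^2\rangle/2=2|\bar o_B|^2+n_B$. This gives Eq. (9), or equivalently

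$$
\frac{F}{1-F}=\frac{|\bar o_B|^2+n_B/2}{|\bar o_D|^2+m},\qquad m=n_D+\frac{n_B}{2}.\tag{C1}
$$

**Broadband interface.** By linearity and flatness of the optical response,

$$
o_j=r+\eta s_j,\qquad ds_j=(-z_js_j+\epsilon)\,dt-i\sqrt{\gamma_d}\,s_j\,dW_j,\qquad z_j=\frac{\Gamma_2}{2}-i\Delta_j.
$$

Here $r$, $\eta$ and $\epsilon$ are arbitrary complex constants, and $\Delta_j$ includes any common line shift. We take $\Delta_B-\Delta_D=\Delta_s$; the other sign is symmetric. The noises $W_B$ and $W_D$ may be correlated.

The stationary moments obey $\bar s_j=\epsilon/z_j$ and $\Gamma_1\langle|s_j|^2\rangle=2\operatorname{Re}(\epsilon^*\bar s_j)=\Gamma_2|\bar s_j|^2$. Therefore

$$
n_j=\frac{\gamma_d}{\Gamma_1}\frac{|\eta\epsilon|^2}{|z_j|^2},\qquad d\equiv|\bar o_B-\bar o_D|=\frac{|\eta\epsilon|\Delta_s}{|z_B||z_D|}.\tag{C2}
$$

It follows that

$$
\frac{d^2}{m}=\frac{\Gamma_1\Delta_s^2/\gamma_d}{|z_B|^2+|z_D|^2/2}=\frac{\Gamma_1\Delta_s^2/\gamma_d}{\frac38\Gamma_2^2+\frac13\Delta_s^2+\frac32\left(\Delta_B-\frac{\Delta_s}{3}\right)^2}\le X,
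$$

with equality at $\Delta_B=\Delta_s/3$.

**Proof of Eqs. (10) and (11).** Put $y=|\bar o_D|$. The triangle and Cauchy–Schwarz inequalities give

$$
|\bar o_B|^2\le(d+y)^2\le(d^2/m+1)(m+y^2).
$$

Since $n_B/2\le m$, Eq. (C1) yields $F/(1-F)\le X+2$. The bound on $X$ follows from $9\Gamma_2^2+8\Delta_s^2\ge12\sqrt2\,\Gamma_2\Delta_s$ and $\Gamma_1\le\Gamma_2$. This proves Eq. (10).

Choosing $r=-\eta\bar s_D$ and $\Delta_B=\Delta_s/3$ gives $y=0$ and $|\bar o_B|=d$. Then $F/(1-F)\ge X$, which is Eq. (11).

**Arbitrary target state.** The mean of $|\psi\rangle$ has Schmidt coefficients $d$ and $\sigma=|\bar o_B+\bar o_D|$. Its squared overlap with any maximally entangled state is at most $(\sigma+d)^2/2$. The fluctuations add two positive operators of trace $\nu=n_B+n_D$. Each is confined to one time bin and so has overlap at most $\nu/2$. The total trace is $\sigma^2+d^2+2\nu$, and hence

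$$
\frac{F}{1-F}\le\frac{(\sigma+d)^2+2\nu}{(\sigma-d)^2+2\nu}\le\frac{2d^2}{\nu}+2.
$$

The last step uses $\sigma+d\le2d+|\sigma-d|$ and the Cauchy–Schwarz inequality as above. Finally, $|z_B|^2+|z_D|^2\ge(\Gamma_2^2+\Delta_s^2)/2\ge\Gamma_2\Delta_s$, so Eq. (C2) gives $d^2/\nu\le\Delta_s/\gamma_d$. This proves the bound stated in Sec. V.

**Proof of Eq. (12).** The fluctuation $q=o_j-\bar o_j$ has correlation $\langle q(t+\tau)q^*(t)\rangle=n_je^{-z_j\tau}$ for $\tau\ge0$. The filtered fluctuation obeys $\dot q_f=(w/2)(q-q_f)$. Stationarity gives

$$
\langle|q_f|^2\rangle=\operatorname{Re}\langle qq_f^*\rangle=n_j\operatorname{Re}\frac{w/2}{w/2+z_j}=n_jf_j.
$$

## Appendix D: Summary of parameters and technical requirements

**Table II.** Published and converted parameters. Rates are in MHz.

| Parameter | Ref. [6] | From Eq. (3) |
|---|---|---|
| $g$ | 840 | 875.7 |
| $\kappa$ | 13500 | 13518 |
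| $\gamma$ | 52 | 33.79 |
| $\gamma_d$ | 25.9 | 7.69 |
| $\Gamma$ | 209.1 | 226.9 |
| $C_0$ | 8.0 | 8.69 |
| $C$ | 4.02 | 6.72 |

The extra digits allow a direct check. Equation (A1) gives $4\Lambda=1562\ \text{MHz}^2$, and $33.79^2+1562\simeq52^2$.

**Uncertainties.** In Eq. (5), the published spreads of $\gamma'$, $g'$, $\kappa'$ and $\tau_0$ shift $C$ by 0.84, 0.36, 0.17 and 0.29. We add these in quadrature because no covariances are published. The first three are scan-to-scan spreads rather than errors of the mean. Across the spread of $\gamma'$, the unfiltered fidelity at the one-third point ranges from 0.97 to 0.99.

**Entries of Table I.** At the original working point, Eq. (2) gives $|\bar a_\uparrow|^2=0.9609$, $n_\uparrow=0.0039$, $|\bar a_\downarrow|^2=0.0168$ and $n_\downarrow=0.0226$.

At the one-third point we set $\Delta_c=0$, so that

$$
\bar a_j=\frac{\gamma-2i\Delta_j}{\Gamma_2-2i\Delta_j},\qquad n_j=\frac{4\Lambda}{\Gamma_2^2+4\Delta_j^2}
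$$

hold at finite $\kappa$. With $\Delta_B=102.7$ MHz and $\Delta_D=-205.3$ MHz, we obtain $d^2=0.750$, $n_B=0.0142$, $n_D=0.0066$ and $|\bar a_D|^2=0.718$. The filter factors are $f_B=0.069$ and $f_D=0.034$.

**Success probability.** The reference can be split off before the cavity and recombined after it, using two equal beam splitters with amplitude transmission $\cos\theta$. Cancellation requires $\tan^2\theta=\sqrt{T_0}\,|\bar a_D|$, where $T_0$ is the absolute empty-cavity transmission. The loss budget of Ref. [6] gives $T_0\approx0.25$, so the signal is multiplied by $\cos^4\theta\approx0.49$. Together with Table I, the success probability is 0.38 of that at the original working point, before filter insertion loss.

**Technical noise.** The following are leading-order estimates and are not included in Table I.

- Cavity-length jitter $\sigma_z$ adds an error $|\bar a_D|^4(4\mathcal F\sigma_z/\lambda)^2/d^2$. For finesse $\mathcal F=1700$ and $\lambda=619$ nm, the three jitter levels reported in Ref. [6] (0.6, 4.5 and 10 pm) give $3\times10^{-5}$, $2\times10^{-3}$ and $8\times10^{-3}$.
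- A reference phase error $\varphi$ adds $|\bar a_D|^2\varphi^2/d^2$, about $10^{-4}$ at 10 mrad.
- An rms pulse bandwidth of 3 MHz adds about $5\times10^{-5}$.

Reaching 0.999 therefore calls for the stability demonstrated in contact mode, and for a temperature at which spin relaxation during the pulse is negligible.
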